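\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sg}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Stabilization for free Filippov algebras]{A short proof of the Stabilization Theorem for free Filippov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric group acts on the multilinear component with $k$ brackets of the free Filippov $n$-algebra. Friedmann, Hanlon, and Wachs proved that for $n\ge k$, passing from $n-1$ to $n$ adds a row of length $k$ to the Young diagram of each irreducible and changes nothing else. We give a short, self-contained proof. The main step is that in any irreducible quotient, a least nested nonzero bracketed permutation is an eigenvector of a Jucys--Murphy element, with eigenvalue $k-1$. This forces the Young diagram to have at least $k$ columns.
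\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Fi}, Filippov introduced an $n$-ary analog of Lie algebras. A \emph{Filippov $n$-algebra} is a vector space with an antisymmetric $n$-linear bracket for which each map $[\,\cdot\,,y_1,\dots,y_{n-1}]$ is a derivation:
\begin{equation}\label{jacobi}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]
=\sum_{i=1}^n[x_1,\dots,[x_i,y_1,\dots,y_{n-1}],\dots,x_n].
\end{equation}
We call (\ref{jacobi}) the \emph{Jacobi identity}. We work over $\C$. All modules below are defined over $\mathbb Q$, so the results hold over any field of characteristic $0$.

A bracketed word with $k$ brackets has $m:=k(n-1)+1$ letters. It is a \emph{bracketed permutation} if each element of $[m]=\{1,\dots,m\}$ occurs in it once. The bracketed permutations span a subspace $\rho_{n,k}$ of the free Filippov $n$-algebra on $[m]$, and $\sg_m$ acts on this subspace by permuting the letters. We allow $n=1$, where the defining identities are vacuous and $\rho_{1,k}$ is the Specht module $S^1$.

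The module $\rho_{2,k}$ is the Lie representation, whose irreducible decomposition was found by Kra\'skiewicz and Weyman \cite{KW}. The study of $\rho_{n,k}$ for general $n$ began with Friedmann, Hanlon, Stanley, and Wachs \cite{FHSW}, who showed that $\rho_{n,2}\cong S^{2^{n-1}1}$ and asked whether the following theorem holds. For $n\ge2$, let $\beta_{n,k}$ be the $\sg_m$-module obtained from $\rho_{n-1,k}$ by replacing each irreducible summand $S^{(\mu_1,\mu_2,\dots)}$ with $S^{(k,\mu_1,\mu_2,\dots)}$. Put $\beta_{1,k}=S^1$.

\begin{theorem}[Stabilization Theorem {\cite[Theorem 1.4]{FHW}}]\label{stab}
If $n\ge k\ge1$, then $\rho_{n,k}\cong\beta_{n,k}$ as $\sg_m$-modules.
\end{theorem}

The case $n=k=1$ holds by definition. For $n\ge2$ the theorem is the immediate consequence of the next two statements, which we prove from scratch.

\begin{theorem}[{\cite[Theorem 1.5]{FHW}}]\label{decomp}
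If $n\ge2$ and $k\ge1$, then $\rho_{n,k}\cong\beta_{n,k}\oplus\gamma_{n,k}$, where every irreducible in $\gamma_{n,k}$ has fewer than $k$ columns.
\end{theorem}

\begin{theorem}[\cite{FHW,MS}]\label{columns}
If $n\ge2$ and $n\ge k\ge1$, then every irreducible in $\rho_{n,k}$ has at least $k$ columns.
\end{theorem}

The difficulty lies in Theorem~\ref{columns}, of which we know two earlier proofs. Friedmann, Hanlon, and Wachs \cite{FHW} filter $\rho_{n,k}$ by tree shapes, reduce to ``increasing'' trees, and embed each quotient in a tree Specht module. They embed that module in a tree Specht module of a second kind, which they analyze with the Littlewood--Richardson rule. Maliakas and Stergiopoulou \cite{MS} find a new presentation of certain skew Weyl modules, deduce that $\rho_{n,k}$ is a quotient of a skew Specht module, and then apply the Littlewood--Richardson rule.

The proof given here uses no auxiliary modules, no presentation of Specht modules, and no Littlewood--Richardson rule. It exhibits one eigenvector of one Jucys--Murphy element, by means of the one-line computation (\ref{step}).

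\begin{remark}
Our argument is closest to that of \cite{FHW}, and three ideas come from there. The first is to lower $n$ by placing a fixed letter in every bracket \cite[Lemma 3.3]{FHW}; see also \cite{DI}. The second is that the Jacobi identity becomes a Garnir relation modulo less nested trees \cite[Lemma 6.5]{FHW}. The third is to count columns using eigenvalues of sums of transpositions \cite[Lemma 2.2]{FHW}. The new point is that (\ref{step}) passes directly from adjacent brackets to arbitrary nested brackets, which makes both kinds of tree Specht module unnecessary. It is an analog of the classical fact that the Garnir relations for adjacent columns of a tableau imply those for distant columns.
\end{remark}

The paper has four further sections. Section~\ref{prelim} states the two textbook facts that we use and proves a known variant of the Jacobi identity. Theorems~\ref{decomp} and~\ref{columns} are proved in Sections~\ref{part1} and~\ref{part2}, which are independent of each other. Section~\ref{further} records what the same proof gives when $n<k$. From now on $n\ge2$ and $k\ge 1$.

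\section{Preliminaries}\label{prelim}

\subsection{Preliminaries on Specht modules}

The Jucys--Murphy element $(1,p)+(2,p)+\dots+(p-1,p)$ acts diagonally on Young's seminormal basis of $S^\lambda$. Its eigenvalue on the vector indexed by a standard tableau is $s-r$, where $p$ lies in row $r$ and column $s$ of the tableau \cite{Ju,Mu}. Relabeling the letters gives the following.

\begin{proposition}\label{JM}
Let $\lambda\vdash m$, $I\subset[m]$, and $j\in[m]\setminus I$. Every eigenvalue of $\sum_{i\in I}(i,j)$ on $S^\lambda$ is an integer that is at most $\lambda_1-1$.
\end{proposition}

The other fact is Schur--Weyl duality: for $\lambda\vdash m$ and $V=\C^N$, the $GL(V)$-module $V^{\otimes m}\otimes_{\sg_m}S^\lambda$ has as its character the Schur polynomial $s_\lambda(z_1,\dots,z_N)$; see \cite[Section 8.3]{Fu}.

\subsection{Preliminaries on free Filippov algebras}

By a \emph{bracket} of a bracketed word we mean an occurrence of a subword $[w_1,\dots,w_n]$, and we call $w_1,\dots,w_n$ its \emph{entries}. Each entry is a letter or another bracket.

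The next identity is well known \cite[Appendix 1]{DI}. We include a proof, whose first half is the computation in \cite[Section 3]{BF}.

\begin{lemma}\label{exchange}
In every Filippov $n$-algebra,
\[
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]
=\sum_{i=1}^n[[x_1,\dots,x_{i-1},y_1,x_{i+1},\dots,x_n],x_i,y_2,\dots,y_{n-1}].
\]
\end{lemma}

\begin{proof}
We may assume that the $x_i$ and $y_j$ are distinct letters, so that the left side is an element $w$ of $\rho_{n,2}$. The map $D_i(z)=[x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_n]$ is a derivation. Hence the $i$th term on the right of (\ref{jacobi}) is
\[
D_i[x_i,y_1,\dots,y_{n-1}]=w-\sum_{j=1}^{n-1}(x_i,y_j)w,
\]
where $(x_i,y_j)$ is a transposition. Thus (\ref{jacobi}) says that $\sum_{i,j}(x_i,y_j)w=(n-1)w$.

Let $P_j=\frac1{(n+1)!}\sum_\sigma\sgn(\sigma)\sigma$, summed over the permutations of $\{x_1,\dots,x_n,y_j\}$. Since $w$ is antisymmetric in the $x_i$,
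\[
(n+1)P_jw=w-\sum_{i=1}^n(x_i,y_j)w,
\]
and so $\sum_jP_jw=0$. For an invariant inner product on $\rho_{n,2}$, each $P_j$ is an orthogonal projection. Therefore $\sum_j\|P_jw\|^2=\langle\sum_jP_jw,w\rangle=0$. In particular $P_1w=0$, which is the assertion.
\end{proof}

\section{Proof of the Stabilization Theorem, Part 1: removing a row}\label{part1}

Let $F_{n,k}(X)$ be the span of the words with $k$ brackets in the free Filippov $n$-algebra on a set $X$. It is graded by the number of occurrences of each letter.

\begin{lemma}\label{erase}
Let $b\notin X$. Then $F_{n,k}(X\cup\{b\})$ vanishes in $b$-degree greater than $k$. Its component of $b$-degree $k$ is isomorphic to $F_{n-1,k}(X)$, by a map that preserves the degree in each letter of $X$.
\end{lemma}

\begin{proof}
First impose antisymmetry only. A word vanishes if some bracket has two entries equal to $b$. So a nonzero word with $k$ brackets contains at most $k$ copies of $b$. If it contains $k$ copies, then each bracket has exactly one entry $b$, which up to sign is the last. Hence the map $\iota$ that appends $b$ to every bracket is an isomorphism from the space of antisymmetric $(n-1)$-ary words on $X$ with $k$ brackets to the space of antisymmetric $n$-ary words with $k$ brackets and $b$-degree $k$.

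It remains to check that $\iota$ matches the Jacobi relations. Such a relation is the difference of the two sides of (\ref{jacobi}), with words substituted for the $x_i$ and $y_j$, possibly placed inside a larger word. Consider a nonzero $n$-ary relation with $k$ brackets and $b$-degree $k$. Each of the $k-2$ brackets not displayed in (\ref{jacobi}) has at most one entry $b$, so at least two of the arguments $x_i,y_j$ equal $b$. But the relation is antisymmetric in the $x_i$ and in the $y_j$. So exactly one $x_i$ and exactly one $y_j$ equal $b$, and each undisplayed bracket has exactly one entry $b$.

Up to sign, we may then assume that $x_n=y_{n-1}=b$ and that $b$ comes last in each undisplayed bracket. The term $i=n$ of (\ref{jacobi}) now vanishes, and what remains is the image under $\iota$ of an $(n-1)$-ary Jacobi relation. Every $(n-1)$-ary Jacobi relation with $k$ brackets arises in this way.
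\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
Let $f_{n,k}(z_1,\dots,z_N)$ be the multigraded Hilbert series of $F_{n,k}([N])$, and let $c_\lambda$ be the multiplicity of $S^\lambda$ in $\rho_{n,k}$. The defining identities are multilinear, so $F_{n,k}([N])\cong(\C^N)^{\otimes m}\otimes_{\sg_m}\rho_{n,k}$. By Schur--Weyl duality, $f_{n,k}=\sum_\lambda c_\lambda s_\lambda$ in any number of variables.

Write $z=(z_1,\dots,z_m)$ and let $t$ be one more variable. Lemma~\ref{erase} says that
\[
\sum_\lambda c_\lambda s_\lambda(z,t)=t^kf_{n-1,k}(z)+(\text{lower powers of }t).
\]
In a semistandard tableau, the largest letter occurs at most once in each column, and only at the bottom. Hence, with $\lambda^-=(\lambda_2,\lambda_3,\dots)$,
\[
s_\lambda(z,t)=t^{\lambda_1}s_{\lambda^-}(z)+(\text{lower powers of }t).
\]
All coefficients are nonnegative, so $c_\lambda=0$ when $\lambda_1>k$. Comparing coefficients of $t^k$ then gives
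\[
f_{n-1,k}(z)=\sum_{\lambda_1=k}c_\lambda s_{\lambda^-}(z).
\]
The Schur polynomials of degree at most $m$ in $z$ are linearly independent, so $\rho_{n-1,k}\cong\bigoplus_{\lambda_1=k}c_\lambda S^{\lambda^-}$. Thus $\beta_{n,k}$ is well defined and is isomorphic to $\bigoplus_{\lambda_1=k}c_\lambda S^\lambda$. The remaining irreducibles of $\rho_{n,k}$ have $\lambda_1<k$.
\end{proof}

\section{Proof of the Stabilization Theorem, Part 2: an eigenvector}\label{part2}

For a bracketed permutation $w$, let $h(w)$ be the number of pairs $(a,c)$ of brackets of $w$ such that $a$ lies strictly inside $c$.

Suppose that $S^\lambda$ occurs in $\rho_{n,k}$, and fix a nonzero $\sg_m$-homomorphism $\varphi:\rho_{n,k}\to S^\lambda$. Among the bracketed permutations $w$ with $\varphi(w)\ne0$, choose one with $h(w)$ minimal, and put $v=\varphi(w)$. For each bracket $a$ of $w$, let $L_a$ be the set of letters that are entries of $a$. These sets are disjoint and their union is $[m]$. For $j\in[m]\setminus L_a$, put
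\[
\tau_{a,j}=\sum_{i\in L_a}(i,j)\in\C\sg_m .
\]

\begin{lemma}\label{key}
If $a$ lies strictly inside $c$ and $j\in L_c$, then $\tau_{a,j}v=v$.
\end{lemma}

\begin{proof}
We use induction on the number of brackets between $a$ and $c$.

Suppose first that $a$ is an entry of $c$. By Lemma~\ref{exchange} and antisymmetry, $w$ is the sum of the $n$ words obtained from $w$ by interchanging $j$ with an entry of $a$. If that entry is a letter $i$, the word is $(i,j)w$. If it is a bracket, then it and the brackets inside it cease to lie inside $a$, and no other nesting of brackets changes. So $h$ decreases, and $\varphi$ kills the word by the choice of $w$. Applying $\varphi$ gives $v=\tau_{a,j}v$.

Otherwise, let $e$ be the entry of $c$ that has $a$ strictly inside it. By induction, $\tau_{e,j}v=v$, and $\tau_{a,i}v=v$ for all $i\in L_e$. For such $i$, neither $i$ nor $j$ is in $L_a$, so $\tau_{a,j}\,(i,j)=(i,j)\,\tau_{a,i}$. Therefore
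\begin{equation}\label{step}
\tau_{a,j}v=\sum_{i\in L_e}\tau_{a,j}\,(i,j)v=\sum_{i\in L_e}(i,j)\,\tau_{a,i}v=\sum_{i\in L_e}(i,j)v=v.
\end{equation}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{columns}]
The outermost bracket $r$ of $w$ has $n\ge k$ entries, and $w$ has only $k-1$ other brackets. So some entry of $r$ is a letter $j$. Summing Lemma~\ref{key} over the $k-1$ brackets $a\ne r$ gives
\[
\sum_{i\in[m]\setminus L_r}(i,j)\,v=(k-1)\,v.
\]
Since $v\ne0$, Proposition~\ref{JM} yields $\lambda_1\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
When $n\ge k$, Theorem~\ref{columns} forces $\gamma_{n,k}=0$ in Theorem~\ref{decomp}.
\end{proof}

\section{Further considerations}\label{further}

The hypothesis $n\ge k$ was used only to find a letter among the entries of the outermost bracket. So the proof also identifies $\gamma_{n,k}$ when $n<k$. Let $\nu_{n,k}$ be the submodule of $\rho_{n,k}$ spanned by the bracketed permutations whose outermost bracket has no letter as an entry.

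\begin{theorem}
For all $n\ge2$ and $k\ge1$, we have $\nu_{n,k}\cong\gamma_{n,k}$ and $\rho_{n,k}/\nu_{n,k}\cong\beta_{n,k}$.
\end{theorem}

\begin{proof}
If $\varphi:\rho_{n,k}\to S^\lambda$ is nonzero and vanishes on $\nu_{n,k}$, then the word $w$ chosen in Section~\ref{part2} has a letter as an entry of its outermost bracket. As before, $\lambda_1\ge k$. So every irreducible in $\rho_{n,k}/\nu_{n,k}$ has at least $k$ columns.

On the other hand, in each word spanning $\nu_{n,k}$, at most $k-1$ of the sets $L_a$ are nonempty. The submodule generated by the word is then a quotient of an induction product of at most $k-1$ sign representations. By Pieri's rule its irreducibles have fewer than $k$ columns, as was observed in \cite[Section 4]{FHSW}. Now apply Theorem~\ref{decomp}.
\end{proof}

We do not address the conjecture \cite[Conjecture 4.2]{FHSW} that $\gamma_{n,k}\ne0$ whenever $n<k$. By the theorem, it is equivalent to the nonvanishing of $\nu_{n,k}$ in that range.

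\end{document}
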